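\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{cormain}{Corollary}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{lemthree}{Lemma 3}
\newtheorem*{lemfour}{Lemma 4}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ol}{\overline}

\begin{document}

\title{Character sums to most smooth moduli\\ are nearly as small as possible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Goldmakher \cite{Go} improved the P\'olya--Vinogradov inequality for
smooth moduli. We show that for almost all smooth moduli $q$, every primitive
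character sum is at most
$(\frac{11}{6}+\epsilon)\frac{e^\gamma}{\pi}\sqrt q\log\log q$. The result is
unconditional, while the constant known under the Generalized Riemann Hypothesis
is $2$. For these moduli we determine the largest character sum to within a
factor $\frac{11}{6}+\epsilon$, including its dependence on the small primes
dividing $q$.
\end{abstract}

\section{Introduction}

For a primitive Dirichlet character $\chi$ (mod $q$), $q>1$, put
$$
S_\chi(x):=\sum_{n\le x}\chi(n),\qquad M(\chi):=\max_x|S_\chi(x)|.
$$
The classical bound, due to P\'olya and Vinogradov, is $M(\chi)\ll\sqrt q\log q$.
On the Generalized Riemann Hypothesis (GRH), Montgomery and Vaughan \cite{MV}
replaced $\log q$ by $\log\log q$, which matches Paley's examples \cite{Pa}.
Granville and Soundararajan \cite[Theorem 6]{GS} made this precise: on GRH,
\begin{equation}\label{grh}
M(\chi)\le(2+o(1))\frac{e^\gamma}{\pi}\sqrt q\log\log q .
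\end{equation}
They conjectured that the $2$ can be replaced by $1$.

Let $\cP(n)$ be the largest prime factor of $n$, with $\cP(1)=1$, and let $d(n)$
be the number of divisors of $n$. Using the work of Graham and Ringrose
\cite{GR}, Goldmakher \cite[Theorem 1]{Go} proved for squarefree $q$ that
$$
M(\chi)\ll\sqrt q\log q\left(\Big(\frac{\log\log\log q}{\log\log q}\Big)^{\frac12}
+\Big(\frac{(\log\log\log q)^2\log(\cP(q)d(q))}{\log q}\Big)^{\frac14}\right).
$$
Chang \cite[Theorem 12]{Ch} strengthened this and extended it to all moduli. More
recently, OpenAI \cite{OA1} showed that Dirichlet $L$-functions have no zeros in
$\operatorname{Re}s>7/8$; see also \cite{Liu}. A zero-free half-plane
$\operatorname{Re}s>\theta$ forces $\chi(p)$ to oscillate beyond
$(\log q)^{1/(1-\theta)+\epsilon}$. The scale against which a new bound should be
measured is therefore $\sqrt q\log\log q$. The constant $2$ in \eqref{grh} is the
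value of $1/(1-\theta)$ at $\theta=\frac12$, and no half-plane gives a smaller
exponent.

We go below $2$, without any information on zeros, at the price of a small
exceptional set of moduli. To record the effect of the small primes dividing $q$,
define
$$
W(q,y):=\frac1\pi\max_{\alpha\in\mathbb R}
\sum_{\substack{\cP(n)\le y\\ (n,q)=1}}\frac{1-\cos2\pi n\alpha}{n},
\qquad W(q):=W(q,\log q).
$$
We shall see in Section \ref{s2} that
\begin{equation}\label{Wsize}
(1+o(1))\frac{\varphi(q)}{q}\le\frac{\pi W(q)}{e^\gamma\log\log q}
\le(1+o(1))\min\Big\{1,\frac{2\varphi(q)}{q}\Big\}.
\end{equation}

\begin{thmone}
Given $A>11/6$, there is $c>0$ with the following property. For all but
$O_A(Q^{1-c})$ integers $q\le Q$, every primitive character $\chi$ (mod $q$)
satisfies
$$
|S_\chi(x)|\le A\,W(q)\sqrt q\qquad\text{for all }x.
$$
\end{thmone}

Because the exceptional set is smaller than $Q$ by a power, the theorem applies to
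almost all primes, and also to thin sets of very smooth moduli.

\begin{cormain}
Given $A>11/6$, there is $C>0$ with the following property. Let
$P\ge(\log Q)^C$. For all but a proportion $O_A(Q^{-1/C})$ of the odd squarefree
$q\le Q$ with $\cP(q)\le P$, every primitive $\chi$ (mod $q$) satisfies
$$
M(\chi)\le A\,\frac{e^\gamma}{\pi}\min\Big\{1,\frac{2\varphi(q)}q\Big\}
\sqrt q\log\log q .
$$
The same holds with the words ``odd squarefree'' deleted.
\end{cormain}

The quantity $W(q)$ is the right one. The next result extends to all moduli the
lower bound given for primes in \cite[Theorem 3]{GS}.

\begin{thmtwo}
For every large $q\not\equiv2\pmod 4$ there is a primitive $\chi$ (mod $q$) with
$M(\chi)\ge(1-o(1))W(q)\sqrt q$.
\end{thmtwo}

So for almost all smooth $q$ the largest character sum lies between $1-\epsilon$
and $\frac{11}6+\epsilon$ times $W(q)\sqrt q$. This falls short of the conjecture
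of Granville and Soundararajan in two ways: we do not reach the constant $1$, and
Theorem 1 says nothing about a prescribed modulus.

We use two large sieve inequalities. In both, $\sum^*$ runs over primitive
characters and the coefficients are arbitrary complex numbers.

\begin{thmA}[\cite{Da}, Chapter 27]
$$
\sum_{q\le Z}\ \sideset{}{^*}\sum_{\chi\bmod q}\Big|\sum_{n\le Y}c_n\chi(n)\Big|^2
\ll(Z^2+Y)\sum_n|c_n|^2 .
$$
\end{thmA}

\begin{thmB}[Young \cite{Yo}, Corollary 1.4]
$$
\sum_{q\le Z}\ \sideset{}{^*}\sum_{\chi\bmod q}
\Big|\sum_{\substack{a,b\le Y\\ (a,b)=1}}c_{a,b}\,\chi(a)\ol\chi(b)\Big|^2
\ll_\epsilon(Z^2+Y^2)^{1+\epsilon}\sum_{a,b}|c_{a,b}|^2 .
$$
\end{thmB}

Write $e(u)=e^{2\pi iu}$. Call $\chi$ \emph{biased at $x$} if
$$
\Big|\sum_{x<p\le x'}\frac{\chi(p)e(p\beta)}{p}\Big|>\frac1{(\log x)^3}
\qquad\text{for some $x'\le2x$ and some real $\beta$.}
$$
In Section \ref{s2} we follow \cite{MV} and \cite[\S5]{GS} to reduce the problem
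to sums over primes.

\begin{lemthree}
Let $\chi$ (mod $q$) be primitive and $3\le z\le q$. If $\chi$ is not biased at
any of the points $x=2^iz\le q^{2/3}$, $i\ge0$, then
$$
M(\chi)\le\sqrt q\,\big(W(q,z)+O(1/\log z)\big).
$$
\end{lemthree}

By an argument going back to Linnik \cite{Li}, Theorem A permits
$z=(\log q)^{2+\epsilon}$ for almost all $q$. The exponent $2$ appears for the
following reason. Products of primes of size $(\log q)^A$ form a set of about
$X^{1-1/A}$ integers up to $X=q^{O(1)}$. When $A<2$ this set is sparser than the
squares, and every odd prime modulus has a non-principal character which does not
oscillate on the squares. Our main task is to pass this threshold.

\begin{lemfour}
Given $A>11/6$, there is $c>0$ with the following property. Let $Q>1/c$, let
$(\log Q)^A\le x\le(\log Q)^3$, and let $|a_p|\le1$. Then at most $Q^{1-c}$
integers $q\le Q$ have a primitive character $\chi$ (mod $q$) with
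$$
\Big|\sum_{x<p\le2x}a_p\chi(p)\Big|\ge x^{1-c}.
$$
\end{lemfour}

Here is the idea. If many moduli had such a character, then products $\xi\omega$
and $\ol\xi\omega$ of these characters would also fail to oscillate. In Section
\ref{s3} we show that the Gauss sums of such a family are close to short
combinations of functions which factor over the primes of the conductor. But the
quotient of the Gauss sums of $\xi\omega$ and $\ol\xi\omega$ is essentially
$\xi^2(n)$, where $n$ is the conductor of $\omega$. Unless $\xi$ is mostly
quadratic, Theorem B shows that $\xi^2(n)$ has no such approximation. The
quadratic case is handled directly.

Poisson summation on the dual side of a large sieve is familiar from
Heath-Brown's work \cite{HB2}; for the role of root numbers there, see \cite{dF}.
The special position of the squares at this threshold is the theme of the inverse
large sieve \cite{GH,CMPY} and of the work on Ostmann's problem in \cite{OA2}.

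Lemma 4 is proved in Section \ref{s4}, using a mean value estimate from the
appendix. Section \ref{s5} contains the proofs of Theorems 1 and 2.

\section{From character sums to sums over primes}\label{s2}

Put $V(q,y):=\prod_{p\le y,\ p\nmid q}(1-1/p)^{-1}$.

\begin{lem}\label{Wlem}
For $2\le y\le z$ we have $V(q,y)\le\pi W(q,y)\le2V(q,y)$, and
$$
W(q,z)\le W(q,y)\prod_{y<p\le z}\Big(1-\frac1p\Big)^{-1},\qquad
\pi W(q,y)\le e^\gamma\log y+O(1).
$$
\end{lem}

\begin{proof}
The sum defining $\pi W(q,y)$ has mean $V(q,y)$ over $\alpha\in[0,1]$, and it never
exceeds $2V(q,y)$. To bound $W(q,z)$, write $n=n_1n_2$, where $\cP(n_1)\le y$ and
$n_2$ has all its prime factors in $(y,z]$. For each $n_2$ the sum over $n_1$ is at
most $\pi W(q,y)/n_2$.

For the last bound, drop the condition $(n,q)=1$. By \cite[Lemma 3.4(a)]{BGGK},
for $y\ge10$ and $-\frac12\le\alpha<\frac12$,
$$
\sum_{\cP(n)\le y}\frac{e(n\alpha)}n
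=\sum_{\substack{n\le1/|\alpha|\\ \cP(n)\le y}}\frac1n+O(1).
$$
So the real part of the left side is bounded below by an absolute constant, and
Mertens' theorem finishes the proof.
\end{proof}

Since $\sum_{p\mid q,\ p>\log q}1/p\le1/\log\log q$, we have
$V(q,\log q)\sim e^\gamma\frac{\varphi(q)}q\log\log q$. Thus \eqref{Wsize} follows
from Lemma \ref{Wlem}.

\begin{proof}[Proof of Lemma 3]
We start from P\'olya's expansion (see \cite[\S2]{GS})
\begin{equation}\label{polya}
S_\chi(\alpha q)=\frac{\tau(\chi)}{2\pi i}\sum_{1\le|n|\le q}
\frac{\ol\chi(n)}{n}\big(1-e(-n\alpha)\big)+O(\log q),
\end{equation}
in which the Gauss sum $\tau(\chi)$ has modulus $\sqrt q$. Expanding $\ol\chi$ in
additive characters gives $\sum_{n\le u}\ol\chi(n)e(n\beta)\ll\sqrt q\log q$ for
$u\le q$ and all real $\beta$. By partial summation, the terms with $|n|>q^{2/3}$
contribute $O(q^{-1/6}\log q)$ to the sum in \eqref{polya}.

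Next take $n\le q^{2/3}$ with $\cP(n)>z$, and write $n=mp$ with $p=\cP(n)$. For
fixed $m$, the prime $p$ runs over an interval lying above
$u_m:=\max\{z,\cP(m)\}$. The part of this interval in a block $(x,2x]$, $x=2^iz$,
contributes at most $2(\log x)^{-3}$ to $\sum_p\ol\chi(p)e(pm\beta)/p$. The whole
interval therefore contributes $O((\log u_m)^{-2})$. Grouping the $m$ with
$z^{2^i}\le u_m<z^{2^{i+1}}$, we find, uniformly in $\beta$,
$$
\sum_{\substack{n\le q^{2/3}\\ \cP(n)>z}}\frac{\ol\chi(n)e(n\beta)}n
\ll\sum_m\frac1{m(\log u_m)^2}
\ll\sum_{i\ge0}\frac{2^i\log z}{(2^i\log z)^2}\ll\frac1{\log z}.
$$

In the remaining terms, pair $n$ with $-n$. The pair has modulus
$2|\chi(n)|(1-\cos2\pi n\alpha)/n$ if $\chi$ is odd, and at most $2|\chi(n)|/n$ if
$\chi$ is even. In both cases the total is at most $2\pi W(q,z)$, by Lemma
\ref{Wlem}.
\end{proof}

\section{Gauss sums and sparse Dirichlet polynomials}\label{s3}

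In this section $\chi$ is primitive with squarefree conductor $q$. Write
$\chi=\prod_{p\mid q}\chi_p$, with $\chi_p$ a character modulo $p$, and set
$$
R(\chi):=\prod_{p\mid q}\chi_p(q/p).
$$
Then $|R(\chi)|=1$ and $\tau(\chi)=R(\chi)\prod_{p\mid q}\tau(\chi_p)$. If $\xi$
and $\omega$ have coprime conductors, and that of $\omega$ is $n$, the definition
gives
\begin{equation}\label{flip}
R(\xi\omega)\,\ol{R(\ol\xi\omega)}=R(\xi)^2\,\xi^2(n).
\end{equation}

Call a function $u$ \emph{local} if $u(\chi)=\prod_{p\mid q}u(\chi_p)$ with all
$|u(\chi_p)|\le1$. A \emph{dual sum} of length $H$ is a function
$$
\chi\longmapsto u(\chi)\sum_{1\le h\le H}\frac{\beta_h\ol\chi(h)}{\sqrt h},
$$
where $u$ is local and the coefficients $|\beta_h|\le1$ do not depend on $\chi$.
We say that a function has \emph{mass} at most $m$ if it is an integral of dual
sums of length $H$ against a complex measure of total variation at most $m$.
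Norms in this section are $\ell^2$ norms.

\begin{prop}\label{gauss}
Let $F$ be large, $1\le X\le F^2$ and $H=F^2X^{-1}\log F$. Let $\cF$ be a set of
primitive characters with squarefree conductors at most $F$, and let
$D(\chi)=\sum_{1\le n\le X}\nu_n\chi(n)$. Then on $\cF$ we may write
$$
D(\chi)=R(\chi)U(\chi)+E(\chi),
$$
where $\sum_{\chi\in\cF}|E(\chi)|^2\ll X\|\nu\|^2$ and $U$ has mass
$\ll_\epsilon F^\epsilon|\cF|^{1/2}\|\nu\|$.
\end{prop}

\begin{proof}
Define $T:\ell^2(\mathbb Z)\to\ell^2(\cF)$ by
$(Tb)(\chi)=\sum_nb_ne^{-\pi n^2/(2X^2)}\chi(n)$. Then $D=Tb$ for some $b$ with
$\|b\|\ll\|\nu\|$. Put $\Gamma=TT^*$ and $\phi=(\Gamma+XI)^{-1}Tb$. Each singular
value $s$ of $T$ satisfies $s/(s^2+X)\le X^{-1/2}$, so
\begin{equation}\label{resolvent}
D=\Gamma\phi+X\phi,\qquad\|\phi\|\ll X^{-1/2}\|\nu\|.
\end{equation}
Let $\chi,\chi'\in\cF$ have conductors $q,q'$, and regard $\Xi=\chi\ol{\chi'}$ as
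a character modulo $L=[q,q']\le F^2$. With
$\tau_h(\Xi):=\sum_{a\bmod L}\Xi(a)e(ah/L)$, Poisson summation gives
\begin{equation}\label{poisson}
\Gamma(\chi,\chi')=\sum_{n\in\mathbb Z}e^{-\pi n^2/X^2}\Xi(n)
=\sum_{h\in\mathbb Z}\frac XLe^{-\pi(hX/L)^2}\tau_h(\Xi).
\end{equation}
Write $\Gamma=\Gamma_0+\Gamma_1$, where $\Gamma_1$ consists of the terms
$0<|h|\le H$. The term $h=0$ vanishes unless $\chi=\chi'$, and is then at most
$X$. The terms $|h|>H$ total $O(F^{-2})$, while $|\cF|\le F^2$. Hence $\Gamma_0$
has operator norm $O(X)$, and $E:=\Gamma_0\phi+X\phi$ satisfies the stated bound.

By \eqref{resolvent}, $\sum_{\chi'}|\phi(\chi')|\ll|\cF|^{1/2}X^{-1/2}\|\nu\|$. It
therefore suffices to show that, for each fixed $\chi'$, the function
$\chi\mapsto\Gamma_1(\chi,\chi')/R(\chi)$ has mass $\ll F^\epsilon\sqrt X$.

Fix a factorization $q'=gr$ and consider those $\chi$ with $(q,q')=g$, so that
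$L=qr$. Write $h=h_0h_1$, where $h_1\ge1$ is coprime to $g$ and every prime factor
of $h_0$ divides $g$. For $p\mid L$ we have
$\tau_h(\Xi_p)=\ol{\Xi_p}(h_1)\tau_{h_0}(\Xi_p)$. This is a change of variable if
$p\nmid h_1$. If $p\mid h_1$, then $p\nmid g$, so $\Xi_p$ is non-principal and both
sides vanish. The Chinese remainder theorem now gives
\begin{align*}
\tau_h(\Xi)&=\prod_{p\mid L}\Xi_p(L/p)\,\tau_h(\Xi_p)\\
&=R(\chi)\ol{R(\chi')}\,\chi(r)\,\ol{\chi'}(q/g)\,\ol\chi(h_1)\chi'(h_1)
\prod_{p\mid L}\tau_{h_0}(\Xi_p).
\end{align*}
Whether or not $\Xi_p$ is principal, $|\tau_{h_0}(\Xi_p)|\le\sqrt{p\,(p,h_0)}$. So
we obtain a local function $u$, depending on $\chi'$, $g$ and $h_0$, by setting
$$
u(\chi_p)=
\begin{cases}
\chi_p(r)\,\tau_{h_0}(\chi_p\ol{\chi'_p})\big/\sqrt{p\,(p,h_0)}&\text{if }p\mid g,\\[2pt]
\chi_p(r)\,\ol{\chi'}(p)\,\tau_{h_0}(\chi_p)\big/\sqrt p&\text{if }p\nmid g.
\end{cases}
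$$
With $\Phi(y):=\sqrt y\,e^{-\pi y^2}$, the $h$-th term of \eqref{poisson} equals
\begin{equation}\label{term}
R(\chi)\cdot\zeta\sqrt{\frac{X(g,h_0)}{|h_0|}}\;u(\chi)\,
\frac{\chi'(h_1)\ol\chi(h_1)}{\sqrt{h_1}}\,\Phi\Big(\frac{|h_0|h_1X}{qr}\Big),
\end{equation}
where $|\zeta|\le1$ and $\zeta$ depends only on $\chi'$, $g$ and $h_0$.

Since $u(\chi)=0$ when $(q,r)>1$, we may replace the condition $(q,q')=g$ by
$g\mid q$. The indicator of the latter is
$\sum_{\ell\mid g}\mu(\ell)\mathbf 1_{(\ell,q)=1}$, a combination of $d(g)$ local
functions. Next, $\Phi(e^v)$ is a Schwartz function of $v$, so
$\Phi(y)=\int_{\mathbb R}y^{is}\widetilde\Phi(s)\,ds$ with $\widetilde\Phi$
integrable. The function $\chi\mapsto q^{-is}$ is local, and the factors and
conditions involving only $h_1$ go into the coefficients $\beta_{h_1}$. Thus the
sum of \eqref{term} over $h_1$ is $R(\chi)$ times a function of mass
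$\ll d(g)\sqrt{X(g,h_0)/|h_0|}$. Finally
$$
\sum_{h_0}\sqrt{\frac{(g,h_0)}{|h_0|}}
=2\prod_{p\mid g}\Big(1+\frac1{1-p^{-1/2}}\Big)\le2\,d(g)^3,
$$
and summing over $g\mid q'$ gives mass $\ll d(q')^5\sqrt X$.
\end{proof}

\section{Proof of Lemma 4}\label{s4}

We need one consequence of Theorem B. It is an analogue, for products of
characters, of Heath-Brown's estimate for Dirichlet polynomials on difference sets
\cite{HB1}. The proof is in the appendix.

\begin{prop}\label{mean}
Let $\cE_1,\dots,\cE_j$ be sets of primitive characters, the members of each set
having distinct conductors at most $Q$. Let $\cG$ be the list, with multiplicity,
of the products $\psi_1\cdots\psi_j$ in which $\psi_i\in\cE_i$ and the conductors
are pairwise coprime. Put $N=Q^j$. Then for $1\le Y\le N$,
$$
\sum_{a,b\le Y}\Big|\sum_{\chi\in\cG}\chi(a)\ol\chi(b)\Big|^2
\ll_{j,\epsilon}YN^2Q^{1+\epsilon}.
$$
\end{prop}

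Fix a real number $B$ and a positive integer $j$ with
\begin{equation}\label{params}
\frac{11}6<B<\min\{A,2\},\qquad 3(2-B)+\frac1j<\frac12 ,
\end{equation}
and put $t=3j$ and $\sigma=1-1/A$. Let $\E_p$ denote the average over the primes
in $(x,2x]$, and let $\pi_x$ be their number.

Suppose the lemma is false. Letting $c\to0$, we obtain a sequence $Q\to\infty$, and
for each $Q$ a choice of $x$ and $a_p$, with the following property. There is a
set $\cE$ of $Q^{1-o(1)}$ primitive characters, with distinct conductors at most
$Q$, such that
$$
|\E_p\,a_p\chi(p)|\ge2\delta\quad(\chi\in\cE),\qquad
\delta=x^{-o(1)}=(\log Q)^{-o(1)}.
$$
All $o(1)$ terms in this section refer to this sequence.

Let $\lambda_k(n)$ be the probability that $k$ primes, drawn independently and
uniformly from $(x,2x]$, have product $n$. Then
\begin{equation}\label{power}
\big(\E_p\,a_p\chi(p)\big)^k=\sum_n\nu_n\chi(n),\qquad|\nu_n|\le\lambda_k(n).
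\end{equation}
If $\log X\asymp\log Q$, put $k=k(X):=\lfloor\log X/\log2x\rfloor$. Then
$\lambda_k$ is supported on $n\le X$, and $\delta^k=Q^{-o(1)}$. Counting orderings
of $k$ primes and pairings of $2k$ primes, and using $k\le\log Q\le x^{1/A}$, we get
\begin{equation}\label{sparse}
\max\Big\{\max_n\lambda_k(n),\ \sum_n\lambda_{2k}(n^2)\Big\}
\le\Big(\frac{2k}{\pi_x}\Big)^k\le X^{-\sigma+o(1)}.
\end{equation}

\medskip\noindent\emph{Step 1: removing quadratic components.}
For $\chi\in\cE$ of conductor $q$, let $m(\chi)$ be the product of the primes
$p\,\|\,q$ at which the component of $\chi$ is the Legendre symbol. Fix $\eta>0$ and
$Q^\eta\le K\le2Q$. Let $n_K$ count the $\chi\in\cE$ with $K/2<m(\chi)\le K$. Each
of them is a Jacobi symbol $(\frac\cdot m)$ times a character to a modulus
$r\le Z:=2Q/K$. Put $J(n)=\sum_{m\le K,\ m\text{ odd}}(\frac nm)$, and take
$k=k(Q^{1/\sigma})$ in \eqref{power}. By positivity and orthogonality,
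\begin{align*}
n_KQ^{-o(1)}&\le\sum_{\substack{m\le K\\ m\text{ odd}}}\ \sum_{r\le Z}\
\sum_{\psi\bmod r}\Big|\sum_n\nu_n\Big(\frac nm\Big)\psi(n)\Big|^2\\
&\le\sum_{n,n'}\lambda_k(n)\lambda_k(n')\,|J(nn')|
\sum_{\substack{r\le Z\\ r\mid n-n'}}r .
\end{align*}
By \eqref{sparse}, the terms $n=n'$ give at most $KZ^2Q^{-1+o(1)}=Q^{1+o(1)}/K$. By
the divisor bound, the others give at most $ZQ^{o(1)}\sum_n\lambda_{2k}(n)|J(n)|$.
Now
$$
\sum_n\lambda_{2k}(n)J(n)^2
=\sum_{\substack{m,m'\le K\\ m,m'\text{ odd}}}\Big(\E_p\Big(\frac p{mm'}\Big)\Big)^{2k}
$$
is a non-increasing function of $k$. To bound it we may therefore replace $k$ by
$k(K^{1/4})$, after which only $n\le K^{1/2}$ occur. If $n$ is not a square, then
$J(n)$ is a sum of a non-principal character modulo $4n$, so $|J(n)|\le4n$.
Applying \eqref{sparse} to the squares, we see that the last display is at most
$16K+K^{2-\sigma/4+o(1)}$. By Cauchy's inequality,
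$n_K\le Q^{1+o(1)}K^{-\sigma/8}$.

Thus for each fixed $\eta>0$, only $o(|\cE|)$ members of $\cE$ have
$m(\chi)>Q^\eta$. Letting $\eta\to0$ slowly and discarding these, we may assume
that $m(\chi)\le Q^{o(1)}$ throughout $\cE$.

\medskip\noindent\emph{Step 2: passing to products.}
After rotating the $a_p$ and keeping a third of $\cE$, we may assume that
$\operatorname{Re}\E_p\,a_p\chi(p)\ge\delta$ on $\cE$. We now use a standard
energy increment. For non-empty $\cD\subseteq\cE$, let $f_\cD(p)$ be the mean of
$\chi(p)$ over $\chi\in\cD$. In this step, $\|f\|^2$ means $\E_p|f(p)|^2$. Put
$\kappa=(\log Q)^{-1/2}$, and choose $\cD$ to maximize
$\|f_\cD\|^2+\kappa\log|\cD|$. Then $|\cD|\ge e^{-1/\kappa}|\cE|=Q^{1-o(1)}$.
Replace $\cE$ by $\cD$ and write $f=f_\cD$. Note that $\E_p|f(p)|\ge\delta$.

If $\cE$ is split into parts $\cD_1,\cD_2$ of densities $\rho_1,\rho_2$, then
maximality gives
$$
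\sum_i\rho_i\|f_{\cD_i}-f\|^2=\sum_i\rho_i\big(\|f_{\cD_i}\|^2-\|f\|^2\big)
\le\kappa\sum_i\rho_i\log\frac1{\rho_i}\le\kappa .
$$
Given $|b_p|\le1$, apply this to the splittings by the signs of the real part and
of the imaginary part of $\E_p\,b_p(\chi(p)-f(p))$. We find
\begin{equation}\label{regular}
\frac1{|\cE|}\sum_{\chi\in\cE}\big|\E_p\,b_p(\chi(p)-f(p))\big|\le2\sqrt\kappa .
\end{equation}
Choose unimodular $a_p^\pm$ with
$a_p^+f(p)^t=a_p^-\ol{f(p)}^{\,j}f(p)^{2j}=|f(p)|^t$. For
$(\chi_1,\dots,\chi_t)\in\cE^t$, consider
\begin{equation}\label{two}
\E_p\,a_p^+(\chi_1\cdots\chi_t)(p)\qquad\text{and}\qquad
\E_p\,a_p^-(\ol{\chi_1\cdots\chi_j}\,\chi_{j+1}\cdots\chi_t)(p).
\end{equation}
Replace the $\chi_i$ by $f$ one at a time, using \eqref{regular} or its conjugate.
On average over $\cE^t$, each quantity in \eqref{two} is then within
$2t\sqrt\kappa=o(\delta^t)$ of $\E_p|f(p)|^t\ge\delta^t$. So for at least half of
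the tuples, both have modulus at least $\delta^t/2$. Call these tuples good.

\medskip\noindent\emph{Step 3: making the conductors coprime.}
Let $q_i$ be the conductor of $\chi_i$. By the divisor bound, at most
$Q^{t+o(1)}G^{-1/2}$ tuples have $q_1\cdots q_t$ divisible by a squarefull number
exceeding $G$. Discarding these for a suitable $G=Q^{o(1)}$ leaves $Q^{t-o(1)}$
good tuples.

For each remaining tuple write $q_i=g_ir_i$, where $r_i$ is the product of the
primes $p\mid q_i$ with $p^2\nmid q_1\cdots q_t$ and $p\nmid m(\chi_i)$. Then
$(g_i,r_i)=1$ and $g_i\le G\,m(\chi_i)\le Q^{o(1)}$. Factor
$\chi_i=\theta_i\psi_i$, with $\theta_i$ modulo $g_i$ and $\psi_i$ modulo $r_i$.
There are only $Q^{o(1)}$ possibilities for $(\theta_1,\dots,\theta_t)$, and we
keep the most common one. Absorb the values $\theta_i(p)$, conjugated where
necessary, into $a_p^\pm$; we still have $|a_p^\pm|\le1$.

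Let $\cE_i$ be the set of characters $\psi_i$ that occur. Its members have distinct
squarefree conductors at most $Q$. None of their components is quadratic, so
$\psi_i^2$ is primitive with the same conductor as $\psi_i$.

Put $N=Q^j$ and $F=N^3$. For $l=0,1,2$, let $\cG_l$ be the list formed from
$\cE_{lj+1},\dots,\cE_{lj+j}$ as in Proposition \ref{mean}. Let $\cT$ be the list of
all $(\xi,\omega_1,\omega_2)\in\cG_0\times\cG_1\times\cG_2$ with pairwise coprime
conductors. Write $n_l$ for the conductor of $\omega_l$, and
$$
\chi^+=\xi\omega_1\omega_2,\qquad\chi^-=\ol\xi\omega_1\omega_2 .
$$
We have $|\cT|\le F$. Any given conductor occurs at most $Q^{o(1)}$ times in each
$\cG_l$, and at most $Q^{o(1)}$ times among the $\chi^\pm$.

\medskip\noindent\emph{Step 4: comparing the two Gauss sums.}
Take $X=F^B$, $k=k(X)$ and $H=F^{2-B}\log F$. Put
$D^\pm(\chi)=(\E_p\,a_p^\pm\chi(p))^k$, so that $|D^\pm|\le1$. The good tuples show
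that
$$
\Sigma:=\sum_\cT|D^+(\chi^+)|^2\,|D^-(\chi^-)|^2\ge F^{1-o(1)}.
$$
Apply Proposition \ref{gauss} to $D^+$ on the set of characters $\chi^+$, and to
$D^-$ on the set of characters $\chi^-$. In both cases
$\|\nu\|^2\le X^{-\sigma+o(1)}$ by \eqref{sparse}. Hence $D^\pm=RU^\pm+E^\pm$, with
$$
\sum_\cT|E^\pm(\chi^\pm)|^2\le X^{1-\sigma+o(1)}=F^{B/A+o(1)}.
$$
Since $X^{1-\sigma}\le F$, the mass of $U^\pm$ is at most
$$
F^{1/2+o(1)}X^{-\sigma/2}\le F^{1+o(1)}X^{-1/2}=H^{1/2}Q^{o(1)}.
$$

The summand of $\Sigma$ is $D^+\ol{D^-}\cdot\ol{D^+}D^-$. In the first two factors
replace $D^\pm$ by $RU^\pm$. The error is at most
$$
\sum_\cT\big(|E^+|+|E^-|+|E^+E^-|\big)\le F^{(1+B/A)/2+o(1)},
$$
which is negligible because $B<A$. So, by \eqref{flip},
$$
F^{1-o(1)}\le\Big|\sum_\cT R(\xi)^2\xi^2(n_1n_2)\,U^+(\chi^+)\ol{U^-(\chi^-)}\,
\ol{D^+(\chi^+)}D^-(\chi^-)\Big| .
$$
Expand $U^\pm$ into dual sums, and expand $D^\pm$ by \eqref{power}, noting that
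$\sum_n|\nu_n|\le1$. On $\cT$, a local function of $\chi^\pm$ is a product of
functions of $\xi$, $\omega_1$ and $\omega_2$, each bounded by $1$. The same is true
of $\chi^\pm(n)$. Hence there are functions $|v_1|,|v_2|\le1$, independent of
$\xi,h,h'$, such that
$$
F^{1-o(1)}\le H\sum_{\xi\in\cG_0}\sum_{h,h'\le H}\frac1{\sqrt{hh'}}
\Big|\sum_{\substack{\omega_1\in\cG_1,\ \omega_2\in\cG_2\\ (n_1,n_2)=1}}\
\prod_{l=1}^2v_l(\omega_l)\,\xi^2(n_l)\,\ol{\omega_l}(h)\,\omega_l(h')\Big| .
$$
Coprimality with the conductor of $\xi$ is enforced here by the factors
$\xi^2(n_l)$.

Detect $(n_1,n_2)=1$ by $\sum_{\ell\mid(n_1,n_2)}\mu(\ell)$. For each $\ell$ the
inner sum splits as a product $V_1V_2$, and $2|V_1V_2|\le|V_1|^2+|V_2|^2$. Write
$n,n'$ for the conductors of $\omega,\omega'$. For $l=1$ or $l=2$ we obtain
\begin{align}
F^{1-o(1)}&\le H\sum_{\ell\ge1}\sum_{\xi\in\cG_0}\sum_{h,h'\le H}\frac1{\sqrt{hh'}}
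\Big|\sum_{\omega\in\cG_l,\ \ell\mid n}v_l(\omega)\,\xi^2(n)\,\ol\omega(h)\,\omega(h')\Big|^2
\notag\\
&\le H\sum_{\omega,\omega'\in\cG_l}d(n)\,
\Big|\sum_{\xi\in\cG_0}\xi^2(n)\,\ol{\xi^2}(n')\Big|\,
\Big|\sum_{h\le H}\frac{\omega(h)\ol{\omega'}(h)}{\sqrt h}\Big|^2 .\label{last}
\end{align}

We finish with Cauchy's inequality. Proposition \ref{mean} applies to the squares
of the members of $\cE_1,\dots,\cE_j$, and with $Y=N$ it gives
$$
\sum_{\omega,\omega'\in\cG_l}\Big|\sum_{\xi\in\cG_0}\xi^2(n)\,\ol{\xi^2}(n')\Big|^2
\le N^3Q^{1+o(1)}.
$$
The square of the sum over $h$ in \eqref{last} is
$\sum_{h\le H^2}c_h\,\omega(h)\ol{\omega'}(h)/\sqrt h$ with $0\le c_h\le d(h)$, and
$H^2\le N$ by \eqref{params}. Split this sum into dyadic ranges $Y/2<h\le Y$, and
expand the mean square of each piece. Proposition \ref{mean} gives
\begin{align*}
\sum_{\omega,\omega'\in\cG_l}\Big|\sum_{h\le H}\frac{\omega(h)\ol{\omega'}(h)}{\sqrt h}\Big|^4
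&\le Q^{o(1)}\max_{1\le Y\le N}\frac1Y\sum_{a,b\le Y}
\Big|\sum_{\omega\in\cG_l}\omega(a)\ol\omega(b)\Big|^2\\
&\le N^2Q^{1+o(1)}.
\end{align*}
Thus \eqref{last} yields $N^{3-o(1)}\le HN^{5/2}Q$. Since $H=N^{3(2-B)+o(1)}$ and
$Q=N^{1/j}$, this forces $\frac12\le3(2-B)+\frac1j$, contradicting \eqref{params}.
Lemma 4 is proved. \qed

\section{Upper and lower bounds on character sums}\label{s5}

\begin{proof}[Proof of Theorem 1]
Fix $11/6<A'<\min\{A,2\}$ and put $z=(\log Q)^{A'}$. We may discard all
$q\le\sqrt Q$. For each of the $O(\log Q)$ points $x=2^iz\le Q^{2/3}$, we count the
$q\le Q$ having a primitive character biased at $x$.

In the definition of bias, round $\beta$ (mod $1$) to a grid of spacing
$1/(x\log^3x)$, and round $x'$ to a grid of spacing $x/\log^4x$. The sum changes by
$O(\log^{-4}x)$. So there is a set of $O(x\log^7x)$ sequences
$a_p=(x/p)e(p\beta)\mathbf 1_{p\le x'}$, independent of $\chi$, such that every
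character biased at $x$ satisfies
\begin{equation}\label{net}
\Big|\sum_{x<p\le2x}a_p\chi(p)\Big|\ge\frac x{2\log^3x}
\end{equation}
for one of them. By Lemma 4 with exponent $A'$, the points $x\le(\log Q)^3$ account
for at most $Q^{1-c'}(\log Q)^{O(1)}$ moduli, for some $c'>0$.

For $x>(\log Q)^3$, apply Theorem A to the $k$-th power of the sum in \eqref{net},
where $k=\lceil2\log Q/\log x\rceil$. This power has length $(2x)^k\ge Q^2$, and the
squared moduli of its coefficients total at most $(kx)^k$. So each sequence
accounts for $O((8k\log^6x)^k)$ characters. The number of characters biased at $x$
is therefore at most
$$
\exp\Big(\log x+\frac{2\log Q\log\log Q}{\log x}+o(\log Q)\Big)\le Q^{2/3+o(1)}.
$$
For the last step, note that the main terms of the exponent are convex in $\log x$,
so it is enough to check $x=(\log Q)^3$ and $x=Q^{2/3}$.

Hence Lemma 3 applies to every primitive character to all but $O(Q^{1-c})$ moduli,
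for some $0<c<1/3$. By Lemma \ref{Wlem} and Mertens' theorem,
$W(q,z)\le(A'+o(1))W(q)$ for $\sqrt Q<q\le Q$. Also $W(q)\ge1/\pi$, so the error
$O(1/\log z)$ is $o(W(q))$. The theorem follows.
\end{proof}

\begin{proof}[Proof of the Corollary]
Apply Theorem 1 with a constant between $11/6$ and $A$, and use \eqref{Wsize}. The
stated bound then fails for $O(Q^{1-c})$ moduli, where $0<c<1/3$. Take $C=3/c$.
Products of $\lfloor\log Q/(C\log\log Q)\rfloor$ distinct odd primes up to
$(\log Q)^C$ already supply $Q^{1-1/C-o(1)}$ admissible moduli. So the proportion of
exceptions is at most $Q^{-2/C+o(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem 2]
We use a resonator, in the manner of \cite{So}. Put $y=\log q/(\log\log q)^3$ and
$K=\lfloor\log\log q\rfloor$. By Lemma \ref{Wlem}, $W(q,y)\ge(1-o(1))W(q)$. Choose
$\alpha\in[0,1]$ attaining the maximum in $W(q,y)$, and set
$$
w_n=\frac{1-\cos2\pi n\alpha}n,\qquad T(\chi)=\sum_{n\le q}w_n\ol\chi(n).
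$$
By \eqref{polya}, $M(\chi)\ge\pi^{-1}\sqrt q\,|T(\chi)|-O(\log q)$ for odd primitive
$\chi$. Define
$$
\Delta=\prod_{p\le y,\ p\nmid q}p^{K-1}=q^{o(1)},\qquad
\rho(\chi)=\frac1{d(\Delta)}\Big|\sum_{a\mid\Delta}\chi(a)\Big|^2 .
$$
Let $\sum^-$ run over the odd primitive characters modulo $q$. For $(mm',q)=1$,
$$
\sideset{}{^-}\sum_\chi\chi(m)\ol\chi(m')
=\frac12\sum_{\ell\mid(q,m-m')}\varphi(\ell)\mu(q/\ell)
-\frac12\sum_{\ell\mid(q,m+m')}\varphi(\ell)\mu(q/\ell).
$$
When $m=m'$, the first sum is the number $\varphi^*(q)$ of primitive characters.
This is $q^{1-o(1)}$, because $q\not\equiv2\pmod4$. We bound each of the other sums
by $(q,m\pm m')$. For $a,b\mid\Delta$ we have $|a\pm bn|\le2\Delta n$, and so
$$
\sum_{\substack{n\le q\\ a\pm bn\ne0}}\frac{(q,a\pm bn)}n
\ll\Delta\sum_{1\le m\le2\Delta q}\frac{(q,m)}m\ll\Delta\,d(q)\log q=q^{o(1)}.
$$
It follows that $\sum^-\rho(\chi)=\frac12\varphi^*(q)+O(q^{o(1)})$ and
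$$
\sideset{}{^-}\sum_\chi\rho(\chi)T(\chi)
=\frac{\varphi^*(q)}2\sum_{n\mid\Delta}w_n\frac{d(\Delta/n)}{d(\Delta)}+O(q^{o(1)}).
$$
Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. If $n\mid\Delta$,
then $d(\Delta/n)/d(\Delta)\ge1-\Omega(n)/K$. Every other $n$ with $\cP(n)\le y$ and
$(n,q)=1$ has $\Omega(n)\ge K$. Hence the sum over $n\mid\Delta$ is at least
$$
\pi W(q,y)-\frac2K\sum_{\substack{\cP(n)\le y\\ (n,q)=1}}\frac{\Omega(n)}n
\ge\pi W(q,y)-\frac{2V(q,y)}K\sum_{p\le y}\frac1{p-1},
$$
which is $(1-o(1))\pi W(q,y)$. As $\rho\ge0$, some odd primitive $\chi$ has
$|T(\chi)|\ge(1-o(1))\pi W(q)$.
\end{proof}

\appendix

\section{Appendix: Proof of Proposition \ref{mean}}

By duality, Theorem B says that for coefficients $c_\chi$ supported on primitive
characters of conductor at most $Z$,
\begin{equation}\label{dual}
\sum_{\substack{a,b\le Z\\ (a,b)=1}}\Big|\sum_\chi c_\chi\,\chi(a)\ol\chi(b)\Big|^2
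\ll_\epsilon Z^{2+\epsilon}\sum_\chi|c_\chi|^2 .
\end{equation}
Sort the pairs $a,b\le Y$ by $g=(a,b)$. Write $a=ga'$, $b=gb'$ and $Z=Y/g$, and
choose $0\le i\le j$ with $Q^i\le Z<Q^{i+1}$.

Fix $\psi_{i+1},\dots,\psi_j$. The sum over $\psi_1,\dots,\psi_i$ then has the form
$\sum_\chi c_\chi\chi(a')\ol\chi(b')$, times a factor of modulus at most $1$. Here
$\chi=\psi_1\cdots\psi_i$ is primitive of conductor at most $Q^i\le Z$. The
coefficient $c_\chi$ does not depend on $a'$ or $b'$, since it records only the
multiplicity of $\chi$ and the coprimality conditions, including coprimality with
$g$. At most $Q^i$ of the $c_\chi$ are non-zero, and each is
$O_{j,\epsilon}(Q^\epsilon)$.

There are at most $Q^{j-i}$ choices of $\psi_{i+1},\dots,\psi_j$. By Minkowski's
inequality and \eqref{dual}, and after adjusting $\epsilon$, the pairs with
$(a,b)=g$ contribute
$$
\ll Q^{2(j-i)}Z^2Q^{i+\epsilon}=N^2Z\cdot\frac Z{Q^i}\,Q^\epsilon
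\le\frac YgN^2Q^{1+\epsilon}.
$$
Summing over $g\le Y$ costs a factor $\log2Y\ll_j\log 2Q$, and the proposition
follows. \qed

\end{document}
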